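\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hth}{\mathbb{H}^3}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}

\begin{document}

\title{On arithmetic knots and the Poincar\'e homology sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A conjecture of Baker and Reid predicts that no knot in the Poincar\'e homology sphere has an arithmetic complement. We prove this prediction. More generally, we show that there are exactly four arithmetic knots in spherical 3-manifolds whose first homology has odd order.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Riley found that the figure-eight knot group has finite index in a Bianchi group (see \cite{Riley}), and Reid proved that no other knot in $S^3$ has an arithmetic complement (see \cite{Reid}). It is then natural to ask which other closed 3-manifolds contain arithmetic knots. Baker and Reid took up this question in \cite{BR02}, where they showed that a lens space of odd order greater than 1 contains no arithmetic knot unless the order is 5.

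For integral homology spheres there is a conjectural answer. Baker and Reid conjecture that the only ones containing an arithmetic knot are the $1/n$ surgeries on the figure-eight knot (see \cite{BR05}). They announced there that the invariant trace field of such a knot is $\Q(\sqrt{-d})$ with $d\in\{1,3,19\}$; see \cite{BR13} for their later work on one-cusped covers of Bianchi orbifolds. Just two homology spheres have finite fundamental group. Reid's theorem deals with $S^3$. For the other, the Poincar\'e sphere, the conjecture asserts that there is no arithmetic knot at all, and to our knowledge this case has remained open.

We settle it as part of a complete classification for spherical $\Z/2$-homology spheres. Let $Y$ be the Seifert fibered space $(S^2,(2,1),(3,2),(3,2),-1)$, in the notation of \cite{MP}. Its fundamental group is $T^*\times\Z/5$, where $T^*$ is the binary tetrahedral group.

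\begin{thm}\label{mainthm}
The Poincar\'e homology sphere contains no arithmetic knot. More generally, up to homeomorphism there are exactly four pairs $(\Sigma,K)$ in which $\Sigma$ is a spherical 3-manifold with $H_1(\Sigma;\Z/2)=0$ and $K\subset\Sigma$ is an arithmetic knot:
\begin{enumerate}
\item $\Sigma=S^3$, and $K$ is the figure-eight knot;
\item $\Sigma=L(5,1)$, and $\Sigma-K$ is the figure-eight sister;
\item $\Sigma=L(5,2)$, and $\Sigma-K$ is a double cover of the figure-eight sister;
\item $\Sigma=Y$, and $\Sigma-K$ is the figure-eight sister.
\end{enumerate}
\end{thm}

The case of cyclic fundamental group is the subject of \cite{Reid} and \cite{BR02}. Our contribution concerns the two remaining infinite families, the tetrahedral and the icosahedral space forms. The conjecture for homology spheres with infinite fundamental group is not addressed here.

\begin{proof}
Let $(\Sigma,K)$ be such a pair, other than (1). By Lemma \ref{lem:summary}, the order of $\pi_1(\Sigma)$ is divisible by 5, and $\Sigma$ covers a Dehn filling $\Sigma'$ of the sister so that $K$ is the full preimage of the core $K'$. According to \cite[Thm 1.3]{MP}, the sister has five fillings with finite fundamental group. In that paper the sister is $N(1,-4)$; the slopes $\infty$ and $0$ give $L(5,1)$, the slope $-1$ gives $L(10,3)$, and the slopes $-2$ and $-1/2$ give $Y$. Reciprocal slopes are exchanged by a homeomorphism of the sister (see \cite[\S 1.1]{MP}).

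If $\Sigma'=L(5,1)$, then $\Sigma=\Sigma'$. If $\Sigma'=L(10,3)$, then $\Sigma$ is the double cover $L(5,3)\cong L(5,2)$. If $\Sigma'=Y$, then $\pi_1(\Sigma)=A\times\Z/5$ for a subgroup $A$ of $T^*$ with no subgroup of index 2. Thus $A$ has order 1, 3 or 24. As the preimage of $K'$ is connected, $T^*=AC$ for a cyclic subgroup $C$. Since $|C|\le 6$, we get $A=T^*$ and $\Sigma=Y$.

Conversely, the figure-eight knot complement and its sister are arithmetic, so (1), (2) and (4) occur. The quotient of the sister's group by its parabolic elements is $\Z/5$ (see \S\ref{sect:reps}). Hence the core of $L(10,3)$ has order 2 in $\Z/10$. Its preimage in the double cover is therefore connected, and (3) occurs.
\end{proof}

It remains to prove Lemma \ref{lem:summary}. We fix notation in \S\ref{sect:prelim}. In \S\ref{sect:meridian} we show that the field is $\Q(\sqrt{-3})$ and that the meridian is one of four translations. The idea of reducing modulo the primes that divide the meridian is due to Reid \cite{Reid}. The difficulty peculiar to $\Q(\sqrt{-3})$ is that the Bianchi orbifold has a rigid cusp, so that even when the length of the meridian is known, it has three possible directions at every parabolic fixed point. Hoffman \cite{Hoffman} met the same choice for the dodecahedral knots, and resolved it by a computer search over the directions at finitely many fixed points. In \S\ref{sect:markings} we adopt his point of view, but treat all fixed points at once and by hand.

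\section{Preliminaries}\label{sect:prelim}

Let $\OO_d$ be the ring of integers of $k=\Q(\sqrt{-d})$. A knot $K$ in a closed orientable 3-manifold $\Sigma$ is \emph{arithmetic} if $\Sigma-K=\Hth/\Gamma$ with $\Gamma$ commensurable with some $PSL(2,\OO_d)$.

From now on, $\Sigma$ is spherical, $H_1(\Sigma;\Z/2)=0$, and $K\subset\Sigma$ is arithmetic. Let $\mu\in\Gamma$ be a meridian, let $N$ be its normal closure in $\Gamma$, and put
$$\pi=\Gamma/N=\pi_1(\Sigma).$$
Then $\Hth/N=S^3-L$, where the link $L$ is the preimage of $K$ in the universal cover.

The finite subgroups of $SO(4)$ that act freely on $S^3$ are listed in \cite{Milnor}. Those with no subgroup of index 2 are:
\begin{itemize}
\item the cyclic groups of odd order;
\item the \emph{tetrahedral} groups $(Q_8\rtimes\Z/3^r)\times\Z/m$, with $r\ge1$ and $\gcd(m,6)=1$;
\item the \emph{icosahedral} groups $SL(2,\F_5)\times\Z/m$, with $\gcd(m,30)=1$.
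\end{itemize}
In particular, $16$ does not divide $|\pi|$ and the Sylow 3-subgroups of $\pi$ are cyclic. The quotient of $\pi$ by its center is $A_4$ in the tetrahedral case and $A_5$ in the icosahedral case. Only the tetrahedral groups map onto $A_4$, and only the icosahedral groups map onto $A_5$.

\subsection{Representations and congruence subgroups}\label{sect:reps}

We first recall why $\Sigma-K$ covers a Bianchi orbifold (compare \cite{Reid,BR02}). Since $\mu$ generates $H_1(\Sigma-K;\Z/2)$, the trace field of $\Gamma$ equals the invariant trace field $k$ (see \cite[\S 4.2]{MR}). The traces are integral, so after conjugation $\Gamma$ lies in $PSL(2,k)$ and preserves an $\OO_d$-lattice in $k^2$. The intersection of this lattice with a line has an ideal class. This class depends only on the $\Gamma$-orbit of the line, and every class arises. As $\Hth/\Gamma$ has one cusp, $\Gamma$ is transitive on $\mathbb{P}^1(k)$. So $k$ has class number one, and we may assume that
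$$\Gamma\subset G=PSL(2,\OO_d),\qquad \mu=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad x\in\OO_d.$$
The stabilizer $P$ of $\infty$ in $G$ consists of the maps $z\mapsto\epsilon^2z+b$, with $\epsilon$ a unit and $b\in\OO_d$. Transitivity gives $G=\Gamma P$. We write $a$ for the element $z\mapsto-1/z$ and $t$ for the element $z\mapsto z+1$.

The next observation goes back to \cite{Reid} and \cite[\S 9]{NR}.

\begin{lem}\label{lem:normal}
Let $\Lambda\subset H$ be subgroups of $G$ with $\Lambda$ transitive on $\mathbb{P}^1(k)$, and let $\nu\in\Lambda$ be a translation. If every element of $H\cap P$ conjugates $\nu$ to $\nu^{\pm1}$, then $\nu$ has the same normal closure in $\Lambda$ as in $H$.
\end{lem}

\begin{proof}
We have $H=\Lambda(H\cap P)$, so each $H$-conjugate of $\nu$ is a $\Lambda$-conjugate of $\nu^{\pm1}$.
\end{proof}

For a nonzero $y\in\OO_d$, let $G(y)$ be the principal congruence subgroup of level $y$. Its cusps correspond to the unimodular vectors in $(\OO_d/y)^2$, taken modulo the units of $\OO_d$. If $y$ divides $x$, then $N\subset G(y)$. We will repeatedly use the following consequence of the transitivity of $\Gamma$:
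\begin{equation}\label{eq:trans}
\text{if $N\subset\Delta$ and $\Delta$ is normal in $G$, then $\pi$ acts transitively on the cusps of $\Hth/\Delta$.}
\end{equation}

Now let $d=3$ and $\omega=e^{\pi i/3}$. Then $G$ preserves a tessellation $\TT$ of $\Hth$ by regular ideal tetrahedra, with vertex set $\mathbb{P}^1(k)$, and $G$ is normal in the full symmetry group of $\TT$. The stabilizer in $G$ of a tetrahedron is $A_4$, so torsion-free subgroups of $G$ have index at least 12. We need two subgroups of index 12.

The first is the figure-eight knot group $\Gamma_8$. In Riley's representation \cite{Riley}, its meridian is $t$ and its longitude is the translation by $2\sqrt{-3}$. The quotient of $\Gamma_8$ by the normal closure of $t^2$ is dihedral of order 10, as the figure-eight knot is a two-bridge knot of determinant 5.

For the second, recall that $G(2)$ is the group of a five-component link in $S^3$ (see \cite{BGR}). In particular it is torsion-free and generated by parabolic elements. The quotient $G/G(2)\cong A_5$ permutes the five cusps in the usual way. Let $\Gamma_s$ be the preimage in $G$ of a subgroup of order 5. It is torsion-free and has one cusp, and $\Gamma_s\cap P$ is the group of translations by $2\OO_3$. The quotient of $\Gamma_s$ by its parabolic elements is $\Z/5$. The only orientable manifolds made of two regular ideal tetrahedra are the figure-eight knot complement and its sister (see \cite{Census}), so $\Hth/\Gamma_s$ is the sister.

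\section{The meridian in $PSL(2,\OO_d)$}\label{sect:meridian}

This section contains two propositions. The first determines $d$, and the second leaves four possibilities for $x$.

\begin{prop}\label{prop:field}
The field $k$ is $\Q(\sqrt{-3})$.
\end{prop}

\begin{proof}
Suppose that $d\ne3$. Every unit then has square $\pm1$, so $N$ is normal in $G$ by Lemma \ref{lem:normal}. The finite group $\overline G=G/N$ acts on $S^3-L$ by orientation preserving isometries that take meridians to meridians. The action extends smoothly to $S^3$, where $\pi$ acts as the group of covering transformations over $\Sigma$. Smooth finite group actions on $S^3$ are conjugate to orthogonal actions (see \cite{DL}), so we may regard $\overline G$ as a subgroup of $SO(4)$.

An element of $SO(4)$ is a map $q\mapsto lqr^{-1}$, with $l$ and $r$ unit quaternions. Sending it to $\pm l$ and to $\pm r$ defines two homomorphisms $p_1,p_2\colon SO(4)\to SO(3)$. The element fixes a point of $S^3$ exactly when $l$ and $r$ are conjugate. This has two consequences.
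\begin{enumerate}
\item[(i)] A finite subgroup of $G$ embeds in $\overline G$ and fixes a point of $S^3-L$, so both $p_1$ and $p_2$ are injective on it.
\item[(ii)] An element of order 3 with nontrivial image under both $p_1$ and $p_2$ has a fixed point, because we may choose $l$ and $r$ of order 3.
\end{enumerate}

Fix $j\in\{1,2\}$, and let $G'$, $P'$ and $\pi'$ be the images of $G$, $P$ and $\pi$ under $p_j$. Then $G'=\pi'P'$. Since $\pi'$ has no subgroup of index 2, it is $A_4$, $A_5$, or cyclic of odd order. We claim that $|\pi'|$ is divisible by 3 and not by 9.

Suppose first that $G'$ is $A_4$, $S_4$ or $A_5$. Then 9 does not divide $|\pi'|$. The group $P$ has an abelian subgroup of index at most 2, so $P'$ is cyclic or dihedral, and $|P'|\le10$. If $|\pi'|$ were prime to 3, it would be 1 or 5, which would give $|P'|\ge|G'|/|\pi'|\ge12$. So the claim holds in this case.

This covers every $d\neq 7$. Indeed, if 2 splits in $k$, then $\OO_d$ has an element of norm 2, and $d=7$. Otherwise $k$ splits the Hamilton quaternions, so $SL(2,k)$ contains the binary tetrahedral group. As the class number is one, $G$ then contains $A_4$, and by (i) so does $G'$.

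Now let $d=7$. The prime 3 is inert, so $k$ splits the rational quaternion algebra ramified at $3$ and $\infty$, and in the same way $G$ and $G'$ contain $S_3$. The only remaining case is that $G'$ is a nonabelian dihedral group. Let $R$ be its cyclic subgroup of index 2, and let $Z$ be its center. Since $\OO_7$ is Euclidean, $G$ is generated by $a$ and $P$, and here $P$ is abelian. By (i), the images of $a$ and $at$ in $G'$ have orders 2 and 3; we keep the same names for them. If $t\in R$, then $a\in R$ and $t$ has order 6. The group $P'$ centralizes $t$, so it lies in $R$ too, giving $G'\subset R$, which is false. Hence $t\notin R$. It follows that $\langle a,t\rangle\cong S_3$ and $P'\subset\langle t\rangle\times Z$. Thus $G'$ has order 6 or 12 and $P'$ is a 2-group, and the claim follows from $G'=\pi'P'$.

A Sylow 3-subgroup of $\pi$ is cyclic and embeds in $p_1(\pi)\times p_2(\pi)$. By the claim, it has order 3 and both of its images are nontrivial. By (ii) it has a fixed point, although $\pi$ acts freely.
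\end{proof}

For the rest of the paper $d=3$ and $\OO=\OO_3$. Conjugation by $z\mapsto\omega z$ allows us to multiply $x$ by any unit. The primes of $\OO$ dividing 6 are $2$ and $\sqrt{-3}$. The group $G/G(\sqrt{-3})\cong A_4$ permutes the four cusps of $G(\sqrt{-3})$, and its only proper transitive subgroup is the Klein four-group. So \eqref{eq:trans} shows that
\begin{equation}\label{eq:tet}
\text{if $\sqrt{-3}$ divides $x$, then $\pi$ maps onto $G/G(\sqrt{-3})$ and is tetrahedral.}
\end{equation}

\begin{prop}\label{prop:length}
Up to a unit, $x$ is one of $1$, $\sqrt{-3}$, $2$ and $2\sqrt{-3}$.
\end{prop}

\begin{proof}
We show that $x$ has no prime factor coprime to 6, and that neither 4 nor 3 divides $x$.

Suppose that $y$ is a prime factor of $x$ coprime to 6, of norm $q$. The six units are distinct modulo $y$, so $q\equiv1\pmod 6$, and $G(y)$ has $(q^2-1)/6$ cusps. This number is even. By \eqref{eq:trans}, the image $H$ of $\pi$ in $PSL(2,\F_q)$ has even order, so $\pi$ is tetrahedral or icosahedral. The Sylow 2-subgroups of $PSL(2,\F_q)$ are dihedral, so the image of $Q_8\subset\pi$ is a Klein four-group. Such a group is its own centralizer in $PSL(2,\F_q)$. Therefore the center of $\pi$ maps trivially, and $H$ is $A_4$ or $A_5$. Hence $(q^2-1)/6$ divides 60. This forces $q=19$, and $H\cong A_5$ acts freely on the 60 cusps. However, an element of order 3 in $SL(2,\F_{19})$ has an eigenvector whose eigenvalue is the reduction of a unit of $\OO$. It therefore fixes a cusp, a contradiction.

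Suppose next that 4 divides $x$. By the theorem of Bass, Milnor and Serre \cite{BMS}, the group $SK_1(\OO,4\OO)$ has order 2, and the level 4 congruence subgroup of $SL(2,\OO)$ maps onto it. This homomorphism kills the elementary matrices of level 4 and is invariant under conjugation by $SL(2,\OO)$. Its kernel gives a subgroup $\Delta$ of index 2 in $G(4)$, which is normal in $G$ and contains all the translations by $4\OO$. In particular $N\subset\Delta$. The group $G(4)$ has $(4^4-4^2)/6=40$ cusps, and their stabilizers lie in $\Delta$. So $\Delta$ has 80 cusps. By \eqref{eq:trans}, 16 divides $|\pi|$, a contradiction.

Finally, suppose that 3 divides $x$, and let $H$ be the image of $\pi$ in $G/G(3)$. It is transitive on the $(3^4-3^2)/6=12$ cusps of $G(3)$. Let $V=G(\sqrt{-3})/G(3)$. As a module over $A_4=PSL(2,\F_3)$, this is $\mathfrak{sl}(2,\F_3)$, in which the Klein four-group fixes no nonzero vector. By \eqref{eq:tet}, $\pi$ maps onto $A_4$, and the kernel is the center of $\pi$. Thus $H\cap V$ is central in $H$, and so it is trivial. Hence $H\cong A_4$ acts freely on the 12 cusps.

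The normalizer of a Sylow 2-subgroup of $G/G(3)$ also meets $V$ trivially, so it has order at most 12. It follows that the subgroups of $G/G(3)$ isomorphic to $A_4$ are Sylow normalizers, and so they are all conjugate. Since $G(3)$ is torsion-free, one of them is the image of the stabilizer of a tetrahedron of $\TT$. An element of order 3 in that stabilizer fixes an ideal vertex. So $H$ does not act freely on the cusps, a contradiction.
\end{proof}

\section{Meridians at adjacent fixed points}\label{sect:markings}

For the Poincar\'e sphere, the values $x=1$ and $x=2$ remain. Reduction modulo 2 does not exclude the second, because $\pi$ does map onto $G/G(2)$. We therefore compare the meridians at neighboring vertices of $\TT$.

The link of a vertex of $\TT$ is a tiling of the Euclidean plane by equilateral triangles, whose edges have three directions. A \emph{marking} is a choice of one of these directions at every vertex of $\TT$. A vertex \emph{marks} a face containing it if the corresponding edge of its link has the chosen direction. The six faces around an edge of $\TT$ lie in three planes, and each endpoint of the edge marks exactly the two faces in one of these planes. We call a marking \emph{sparse} if no face is marked by two of its vertices.

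Assume that $x\in\{1,\sqrt{-3},2\}$. For a vertex $v=\gamma(\infty)$ with $\gamma\in\Gamma$, put $\mu_v=\gamma\mu\gamma^{-1}$, and choose at $v$ the image under $\gamma$ of the real direction at $\infty$. Since $\Gamma\cap P$ consists of translations, neither depends on the choice of $\gamma$. We obtain a $\Gamma$-invariant marking, which we call the marking of $\Gamma$. Each $\mu_v$ is a meridian of the link $L$.

\begin{prop}\label{prop:sparse}
Either the marking of $\Gamma$ is sparse, or $x=2$ and $N=G(2)$.
\end{prop}

\begin{proof}
Suppose that two vertices mark the same face. The group $G$ is transitive on the directed edges of $\TT$, and the stabilizer of a directed edge permutes its three planes cyclically. After conjugating in $G$, we may therefore assume that the two vertices are $\infty$ and $0$ and that the face lies over the real axis. An element of $P$ that preserves the real direction is a translation, and $a$ exchanges $\infty$ and $0$ while preserving the real axis. Hence
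$$\mu_\infty=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
\mu_0=\begin{pmatrix}1&0\\-x&1\end{pmatrix},\qquad
\operatorname{tr}(\mu_\infty\mu_0^{\pm1})=2\mp x^2.$$
If $x=1$ or $x=\sqrt{-3}$, then one of these traces is $\pm1$. This is impossible, since $\Gamma$ is torsion-free.

So $x=2$, and
$$\nu=\mu_\infty\mu_0=\pm\begin{pmatrix}3&-2\\2&-1\end{pmatrix}$$
is a parabolic element of $N$. It fixes $1$ and is conjugate in $G$ to $t^{\pm2}$. Linking number with $L$ defines a homomorphism $N\to\Z/2$ that is nontrivial on every $\mu_v$. It is trivial on $\nu$, so $\nu\ne\mu_1^{\pm1}$. If we move $1$ to $\infty$ by an element of $G$, then $\nu$ and $\mu_1$ become translations by $2\epsilon$ and $2\epsilon'$, for units $\epsilon\ne\pm\epsilon'$. These generate $2\OO$. Thus $N$ contains the stabilizer of $1$ in $G(2)$. Conjugating by $\Gamma$, we see that $N$ contains every parabolic element of $G(2)$. These elements generate $G(2)$, and $N\subset G(2)$, so $N=G(2)$.
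\end{proof}

In particular, the marking of $\Gamma_8$ is sparse. The next proposition says that this is essentially the only example.

\begin{prop}\label{prop:rigid}
Suppose that a sparse marking is invariant under a subgroup of finite index in $G$ and has the real direction at $\infty$. Then it is the marking of $\Gamma_8$, or the image of that marking under $z\mapsto\bar z$.
\end{prop}

\begin{proof}
The neighbors of $\infty$ are the points of $\OO$. Label $z\in\OO$ by the direction of the vertical plane that it marks along the edge from $z$ to $\infty$. The faces in the real direction are already marked by $\infty$, so the label is $\omega$ or $\omega^2$.

Consider the zigzag path formed by the edges of the link between the rows $\Z+j\omega$ and $\Z+(j+1)\omega$. Each vertex of the path marks the vertical face over exactly one of its two edges in the path. If a vertex marks the face to its right, then by sparseness so does the next vertex. The marking is invariant under a nontrivial real translation. Hence either all the vertices of the path mark the face to their right, or all of them mark the face to their left. In both cases, the label is constant on each of the two rows, and the two rows have different labels. As this holds for every $j$, the label of one neighbor of $\infty$ determines the labels of all of them.

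The same argument applies at every vertex. Therefore, if two sparse markings, each invariant under a subgroup of finite index, agree at both ends of an edge, then they agree at all neighbors of these two vertices. The 1-skeleton of $\TT$ is connected, so they agree everywhere. Our marking is thus determined by the label of $0$, and the two possible labels are exchanged by $z\mapsto\bar z$.
\end{proof}

We can now assemble the statement used in the introduction.

\begin{lem}\label{lem:summary}
One of the following holds.
\begin{enumerate}
\item $\Sigma=S^3$ and $K$ is the figure-eight knot.
\item The order of $\pi$ is divisible by 5, and $\Sigma$ covers a Dehn filling of the figure-eight sister so that $K$ is the full preimage of the core.
\end{enumerate}
\end{lem}

\begin{proof}
By Propositions \ref{prop:field} and \ref{prop:length}, we may assume that $d=3$ and $x\in\{1,\sqrt{-3},2,2\sqrt{-3}\}$.

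Suppose first that $x\ne2\sqrt{-3}$ and that the marking of $\Gamma$ is sparse. By Proposition \ref{prop:rigid}, after passing to a mirror image and inverting $\mu$ if necessary, this is the marking of $\Gamma_8$. Let $H$ be its stabilizer in $G$. Then $H$ contains both $\Gamma$ and $\Gamma_8$, and $H\cap P$ consists of translations. By Lemma \ref{lem:normal}, $N$ is the normal closure of $\mu$ in $H$. If $x$ is 1 or 2, then $\mu\in\Gamma_8$, and the same lemma shows that $N$ is also the normal closure of $\mu$ in $\Gamma_8$. There are three cases.

If $x=1$, then $N=\Gamma_8$. Since $\Gamma$ contains $N$ and has index at least 12 in $G$, we get $\Gamma=N=\Gamma_8$. This is conclusion (1).

If $x=\sqrt{-3}$, we use the fact that $\Hth/H$ has a torus cusp. Its underlying space is an orientable 3-manifold with a torus end, so there is a surjection $H\to\Z$. This map kills the longitude of $\Gamma_8$, which is $\mu^2$, and so it kills $N$. As $N$ has finite index in $G$, this case does not occur.

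If $x=2$, then $[\Gamma_8:N]=10$ and $[G:N]=120$. Hence $|\pi|\le10$, and $\pi$ is not icosahedral.

Now suppose that $x\ne2\sqrt{-3}$ and that the marking is not sparse. By Proposition \ref{prop:sparse}, $x=2$ and $\pi$ embeds in $G/G(2)\cong A_5$, so again $\pi$ is not icosahedral. Lastly, if $x=2\sqrt{-3}$, then $\pi$ is tetrahedral by \eqref{eq:tet}.

We have shown that, unless (1) holds, $x$ is $2$ or $2\sqrt{-3}$ and $\pi$ is not icosahedral. The image of $\pi$ in $G/G(2)$ is then a proper subgroup of $A_5$. It is transitive on five points and has no subgroup of index 2, so it has order 5. Its preimage in $G$ is a sister group $\Gamma_s$ that contains $\Gamma$. In both cases $x$ is a primitive vector of the lattice $2\OO$, so $\mu$ is a slope on the cusp of $\Hth/\Gamma_s$. The covering $\Hth/\Gamma\to\Hth/\Gamma_s$ carries the meridian of $K$ homeomorphically onto this slope. It therefore extends to a covering of the corresponding Dehn filling by $\Sigma$, in which $K$ is the full preimage of the core. This is conclusion (2).
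\end{proof}

\end{document}
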